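\documentclass{amsart}
\usepackage{amsmath,amssymb,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{arg\,min}

\title[Proximal Gradient Without Closed-Form Geodesics]{The Riemannian Proximal Gradient Method Without Closed-Form Geodesics}
\author{Claude}
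\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The intrinsic proximal gradient method is built from the exponential map and the Riemannian distance.
We prove that neither has a closed form on the manifold of fixed-rank matrices, and that the distance has none on the Stiefel manifold, apart from the classical special cases.
We then answer the open question of whether a retraction can take their place.
The retraction-based method has the correct fixed points only if the retraction is the exponential map, and in general it converges to nonstationary points.
One explicit correction term removes this bias and restores the complexity $\cO(\varepsilon^{-2})$ for every retraction.
\end{abstract}

\keywords{proximal methods, Riemannian manifolds, retractions, fixed-rank matrices, Stiefel manifold, monodromy}
\subjclass[2020]{90C26, 65K10, 53C22, 34M35}
\maketitle

\section{Introduction}

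Many problems with sparsity and with rank or orthogonality constraints take the form
\begin{equation}\label{eq:problem}
\argmin_{p\in\cM} f(p),\qquad\text{where}\quad f(p)=g(p)+h(p),
\end{equation}
on a Riemannian manifold $\cM$, with $g$ smooth and $h$ nonsmooth.
The proximal gradient methods of \cite{CMSZ,HW} solve a subproblem on a tangent space in every step.
Intrinsic methods use the proximal map of \cite{FO} instead, which is posed on $\cM$.
They were studied on Hadamard manifolds in \cite{Feng}.
Bergmann, Jasa, John and Pfeffer \cite{BJJP} showed that the iteration
\begin{equation}\label{eq:intrinsic}
p_{k+1}\in\argmin_{q\in\cM}\ h(q)+\frac1{2\lambda}\dist^2\bigl(q,\exp_{p_k}(-\lambda\grad g(p_k))\bigr)
\end{equation}
finds $\varepsilon$-stationary points in $\cO(\varepsilon^{-2})$ steps under bounded curvature, without convexity.

To write down \eqref{eq:intrinsic} one needs $\exp$ and $\dist$.
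Formulas for both exist on spheres and Grassmannians, but they are missing on two of the most widely used matrix manifolds.
On the Stiefel manifold the exponential map is explicit \cite{EAS}, while the logarithm and the distance are computed iteratively \cite{Zim,ZH,MZM}.
On the manifold of fixed-rank matrices with the Frobenius metric, even the geodesics are known only through their differential equation \cite{Van,AO,FL}.
The same holds for positive semidefinite matrices of fixed rank \cite{VAV}.
To our knowledge, it has not been decided whether such formulas exist.

The usual remedy is a retraction $R$.
In \cite[Section~5]{BJJP}, $\exp$ is replaced by $R$ and $\dist(q,z)$ by $\|R_q^{-1}(z)\|$.
The resulting method is used there for row-sparse low-rank recovery, and its convergence theory is left as an open problem.
The authors isolate an inequality that their argument would need and ask which retractions satisfy it.
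Retractions have also been analyzed for bundle methods \cite{DGM} and gradient projection methods \cite{XW}.

\subsection{Contributions}
We show that the missing formulas do not exist, that retractions cannot simply be substituted for them, and how to proceed anyway.
Here a closed form may use algebraic operations, exponentials, integrals, matrix factorizations, matrix functions and case distinctions; see Definition~\ref{def:closed}.
\begin{itemize}
\item In Theorem~\ref{thm:rank}, we prove that none of $\exp$, $\log$ and $\dist$ has a closed form on the manifold of matrices of rank $r$, unless $r=1$ or the rank is full. The same holds for positive semidefinite matrices.
\item In Theorem~\ref{thm:stiefel}, we prove that $\log$ and $\dist$ have no closed form on the Stiefel manifold, for the Euclidean metric, the canonical metric and the usual family containing them. The only exceptions are spheres and orthogonal groups with a bi-invariant metric.
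\item In Theorems~\ref{thm:rigid} and~\ref{thm:bias}, we answer the questions of \cite{BJJP} in the negative. Only the exponential map satisfies their inequality. For a retraction of order $m$, their method can converge to a point where the gradient has size $\lambda^m$.
\item In Theorem~\ref{thm:conv}, we prove that a corrected method reaches $\varepsilon$-stationary points in $\cO(\varepsilon^{-2})$ steps for every retraction, with one gradient and one proximal step per iteration.
\end{itemize}
The first two results are complete classifications, since formulas are known in all remaining cases.

Our tool for them is the topological approach to unsolvability of Arnold \cite{Ale} and Khovanskii \cite{Kho}; Lemma~\ref{lem:arnold} is a quantitative form of their argument.
Studying the monodromy of a linearized flow goes back to Ziglin \cite{Zig}; see also \cite{MR}.
That the Lambert function is not Liouvillian was shown in \cite{BCDJ}, and related equations were treated by monodromy in \cite{KMZ}.
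The idea that a general cost calls for its own forward step appears in \cite{LA}, where that step is implicit.
Our correction tracks it explicitly, in the spirit of Robinson's normal map \cite{Rob}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the notation and the meaning of a closed form.
Section~\ref{sec:closed} contains the nonexistence results.
In Section~\ref{sec:retr}, we determine the bias of the retraction-based method and derive the correction, whose convergence is proved in Section~\ref{sec:conv}.
Section~\ref{sec:examples} works out examples, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Bou} for Riemannian geometry.
The logarithm $\log_p$ is the inverse of $\exp_p$ near $0$.
Near the diagonal, $\grad_p\dist^2(p,q)=-2\log_pq$.
We write $\partial$ for the Clarke subdifferential and call $p$ stationary for $f$ if $0\in\partial f(p)$.
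Local minimizers are stationary, and $\partial(g+h)=\grad g+\partial h$ if $g$ is $C^1$ \cite[Section~2]{BJJP}.
Subgradients are bounded by the local Lipschitz constant, and $\partial f$ has a closed graph \cite{HHY}.

Let $\cM_r$ be the manifold of real $n_1\times n_2$ matrices of rank $r$, and $\mathcal S_r^+$ that of positive semidefinite $n\times n$ matrices of rank $r$.
Both carry the Frobenius metric.
A curve in either of them is a geodesic if and only if its acceleration is normal, that is,
\begin{equation}\label{eq:geo}
\ddot XX^\top=0\qquad\text{and}\qquad X^\top\ddot X=0 .
\end{equation}
The Stiefel manifold $\St(n,r)$ consists of the $n\times r$ matrices $U$ with $U^\top U=I$.
Its tangent vectors are $UA+U_\perp B$ with $A$ skew-symmetric.
For $\beta>0$ we use the squared norm $\beta\|A\|_F^2+\|B\|_F^2$.
The Euclidean metric is $\beta=1$ and the canonical metric is $\beta=1/2$.
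By \cite{ZH,MZM},
\begin{equation}\label{eq:stexp}
\exp_U(UA+U_\perp B)=\begin{pmatrix}U&U_\perp\end{pmatrix}
\exp\begin{pmatrix}2\beta A&-B^\top\\B&0\end{pmatrix}
\begin{pmatrix}e^{(1-2\beta)A}\\0\end{pmatrix}.
\end{equation}

\begin{definition}\label{def:closed}
A \emph{program of length $N$} at a point is a list $y_1,\dots,y_N$ of germs of complex-valued analytic functions, each of which is
\begin{enumerate}
\item a constant or a coordinate, that is, an entry of an argument;
\item a sum, product, reciprocal or exponential of earlier germs;
\item a root of a monic polynomial of degree at most $N$ whose remaining coefficients are earlier germs; or
\item a primitive of a closed form $\sum y_a\,dy_b$ made of earlier germs.
\end{enumerate}
An analytic map has a \emph{closed form} on an open set if there is an $N$ such that, at a dense set of points, each of its components occurs in a program of length $N$.
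We say that $\exp$ has a closed form if it has one on some neighborhood of the zero section.
For $\log$ and $\dist$ we use neighborhoods of the diagonal.
\end{definition}

This is Liouville's notion of solvability by quadratures, with a uniform bound on the length.
The program may change from point to point, so case distinctions are allowed.
Logarithms and trigonometric functions and their inverses are covered.
So are eigenvalue, singular value, QR and polar decompositions and the matrix exponential and logarithm, on the dense open set where ranks and multiplicities are locally constant.
Programs can be composed by substitution.

A \emph{retraction} is a smooth map $R$ from a neighborhood of the zero section of $T\cM$ to $\cM$ with $R_p(0)=p$ and $DR_p(0)=\mathrm{id}$.
Its inverse $R_p^{-1}(z)$ is smooth near the diagonal.
Its \emph{order} is the largest $m\ge1$, if there is one, such that $R_p(v)=\exp_p(v+\cO(\|v\|^{m+1}))$ for all $p$.
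If $\cM$ and $R$ are real analytic, the order is finite unless $R=\exp$ near the zero section.

\section{Nonexistence of Closed Forms}\label{sec:closed}

We restrict a hypothetical formula to curves with parameter $\theta$ and continue it to complex $\theta$.
Any formula returns to its initial branch along sufficiently complicated loops.
We then exhibit such loops along which the geometry does not return.

\subsection{Monodromy of a closed form}
Fix $N$.
For a group $\Gamma$, put $\Gamma_0=\Gamma$.
Let $\Gamma_{j+1}$ be the commutator subgroup of the group generated by the $N!$-th powers in $\Gamma_j$, and set $D_N(\Gamma)=\Gamma_N$.
A surjective homomorphism maps $D_N$ onto $D_N$.
We need two examples.
\begin{itemize}
\item For the free group $F_2$ we have $D_N(F_2)\ne\{1\}$, because a nontrivial normal subgroup of a nonabelian free group is again nonabelian and free.
\item For the symmetric group we have $D_N(S_d)=A_d$ when $d$ is large, because $A_d$ is simple and contains a cycle of prime length greater than $N$.
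\end{itemize}

Let $\eta$ be a path in $\bbC$ and let $\gamma_1,\dots,\gamma_l$ be loops at its end point.
For a word $w\in F_l$, we denote by $\eta w$ the path $\eta$ followed by $w(\gamma_1,\dots,\gamma_l)$.
Superscripts denote analytic continuation.

\begin{lemma}\label{lem:arnold}
Let $y$ occur in a program of length $N$ in one variable at the initial point of $\eta$, and let $w\in D_N(F_l)$.
If $y$ can be continued along $\eta w$, then $y^{\eta w}=y^\eta$.
\end{lemma}
\begin{proof}
There is a countable set $A$ such that the whole program continues along every path that starts near the initial point and avoids $A$.
Indeed, suppose this holds for $y_1,\dots,y_{j-1}$, and consider their connected Riemann surface, which is second countable.
A reciprocal requires us to avoid the zeros of a nonzero holomorphic function on this surface.
A root requires us to avoid the zeros of the discriminant of the square-free part of its polynomial, and the poles of the coefficients of that part.
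These sets are countable, and the other operations create no singularities.

Move $\eta$ and the $\gamma_i$ slightly, end points included, so that they avoid $A$.
This does not affect the claim.
Now $\Gamma=F_l$ acts on the branches of the program at the end point of $\eta$.
Suppose that $\Gamma_{j-1}$ fixes $y_1^\eta,\dots,y_{j-1}^\eta$.
In cases (1) and (2) of Definition~\ref{def:closed}, it fixes $y_j^\eta$.
In case (3), it permutes at most $N$ roots, so its $N!$-th powers fix $y_j^\eta$.
In case (4), it acts by adding constants, so its commutators fix $y_j^\eta$.
Hence $\Gamma_j$ fixes $y_1^\eta,\dots,y_j^\eta$, and the claim follows by induction.
\end{proof}

A formula may break down on the particular curves we want to use.
We therefore move these curves by a group.
On each of $\cM_r$, $\mathcal S_r^+$ and $\St(n,r)$, a Lie group $G$ acts transitively by linear maps of matrices, namely by $X\mapsto Q_1XQ_2^\top$, $X\mapsto QXQ^\top$ and $U\mapsto QU$, respectively.

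\begin{lemma}\label{lem:log}
Suppose that $\dist$ or $\log$ has a closed form on a neighborhood of $(P_0,Y(\theta_1))$, a pair close to the diagonal.
Here $Y$ is a curve in $\cM$ whose entries have programs at $\theta_1\in\bbR$.
Put
\[
L(P,Q;\theta)=\log_P\bigl(Q\cdot Y(\theta)\bigr),\qquad Q\in G .
\]
Then there is an $N$ with the following property.
If $w\in D_N(F_l)$ and $L$ continues along $\eta w$, analytically in $(P,Q)$ near $(P_0,\mathrm{id})$, then $L^{\eta w}=L^\eta$.
\end{lemma}
\begin{proof}
In either case $\dist^2$ has a closed form.
Let $F=\langle L,L\rangle_P$, with the metric extended bilinearly.
The map $(P,Q)\mapsto(P,Q\cdot Y(\theta_1))$ is open.
So, for a dense set of $(P,Q)$, the function $F(P,Q;\cdot)=\dist^2(P,Q\cdot Y(\cdot))$ has a program of one fixed length $N$.
Lemma~\ref{lem:arnold} gives $F^{\eta w}=F^\eta$ for these $(P,Q)$, and by continuity for all $(P,Q)$ near $(P_0,\mathrm{id})$.
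The identity $\grad_PF=-2L$ persists under continuation, and the claim follows.
\end{proof}

\subsection{Fixed-rank matrices}
We begin on the hypersurface $\Sigma$ of symmetric $3\times3$ matrices of rank two.
Its geodesics are the curves with $\ddot X=\mu\,xx^\top$, where $x$ is a unit vector in the kernel of $X$ and $\mu$ is a scalar function.
Substitute $t=\tan\theta$ for the time and write primes for derivatives in $\theta$.
For every function $\zeta$,
\begin{equation}\label{eq:subst}
\frac{d^2}{dt^2}\,\frac{\zeta}{\cos\theta}=\cos^3\theta\,(\zeta''+\zeta).
\end{equation}
Define
\[
u=\begin{pmatrix}\cos(\theta/\sqrt2)\\ \sin(\theta/\sqrt2)\end{pmatrix},\qquad
\nu=\begin{pmatrix}-\sin(\theta/\sqrt2)\\ \cos(\theta/\sqrt2)\end{pmatrix},\qquad
Y(\theta)=\frac1{\cos\theta}\begin{pmatrix}uu^\top&0\\0&\sin\theta\end{pmatrix}.
\]
Since $(uu^\top)''+uu^\top=\nu\nu^\top$, the curve $Y$ is a geodesic in the time $t$, with $x=(\nu,0)$ and $\mu=\cos^3\theta$.
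It is positive semidefinite for $0<\theta<\pi/2$.

Conjugation by $\diag(1,1,-1)$ is an isometry of $\Sigma$ that fixes $Y$.
The linearized geodesic equation therefore splits into an even and an odd part.
The odd fields are the matrices $\left(\begin{smallmatrix}0&z\\z^\top&0\end{smallmatrix}\right)$ with $z\in\bbR^2$, all of which are tangent to $\Sigma$.
To first order, an odd variation leaves $\mu$ unchanged and changes $x$ by $(0,-\nu^\top z/\tan\theta)$.
Thus $\ddot z=-\mu\,\nu\nu^\top z/\tan\theta$.
With $z=\zeta/\cos\theta$ and \eqref{eq:subst}, the odd Jacobi fields are the solutions of
\begin{equation}\label{eq:jacobi}
\zeta''+\zeta=-\frac{\nu\nu^\top}{\sin\theta}\,\zeta .
\end{equation}

\begin{lemma}\label{lem:free}
The monodromy group of \eqref{eq:jacobi} on $\bbC\setminus\pi\bbZ$ contains a free group of rank two.
\end{lemma}
\begin{proof}
The form $\Omega(\zeta,\xi)=\zeta'^\top\xi-\zeta^\top\xi'$ is constant along solutions.
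It is a symplectic form on the four-dimensional solution space, and the monodromy preserves it.

Let $\theta_*\in\{0,-\pi\}$.
The first-order system for $(\zeta,\zeta')$ has a simple pole at $\theta_*$.
Its residue
\[
A\colon(\zeta,\zeta')\mapsto\bigl(0,\mp\nu(\theta_*)\nu(\theta_*)^\top\zeta\bigr)
\]
is nilpotent of rank one.
As no two eigenvalues of $A$ differ by a nonzero integer, there is a fundamental matrix $H(\theta)(\theta-\theta_*)^A$ with $H$ holomorphic and $H(\theta_*)=I$; see \cite[Chapter~4, Theorem~4.1]{CL}.
The local monodromy $T$ is $I+2\pi iA$ in this basis.
So the range of $T-I$ is spanned by the solution $e$ that is holomorphic at $\theta_*$ and has $e(\theta_*)=0$ and $e'(\theta_*)=\nu(\theta_*)$.
Since $T$ is symplectic,
\[
T\zeta=\zeta+c\,\Omega(\zeta,e)\,e\qquad\text{with }c\neq0 .
\]
Let $e_0,e_1$ and $T_0,T_1$ be these objects for $\theta_*=0$ and $\theta_*=-\pi$, regarded on the interval $(-\pi,0)$.
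We claim that $\Omega(e_0,e_1)\ne0$.

For $a\in\bbC^2$, the function $\zeta_a=(uu^\top-\sin\theta\,I)a$ solves \eqref{eq:jacobi}, and
\[
\Omega(\zeta_a,\zeta_b)=\tfrac1{\sqrt2}\,a^\top(\nu u^\top-u\nu^\top)b .
\]
Hence $\Omega$ is nondegenerate on the plane of the $\zeta_a$, and also on its $\Omega$-orthogonal plane.
Evaluating at $\theta_*$ gives $\Omega(e_i,\zeta_a)=\nu^\top uu^\top a=0$, so both $e_i$ lie in that second plane.
It remains to see that they are linearly independent.
Otherwise the real solution $e_0$ is analytic on $[-\pi,0]$ and vanishes at both end points.
Integration by parts then gives
\[
\int_{-\pi}^0\bigl(\|e_0'\|^2-\|e_0\|^2\bigr)\,d\theta=\int_{-\pi}^0\frac{(\nu^\top e_0)^2}{\sin\theta}\,d\theta\le0 .
\]
By Wirtinger's inequality, both sides vanish and $e_0=a\sin\theta$ with a constant vector $a$.
Then $\nu^\top a\equiv0$, so $a=0$, a contradiction.

On the span of $e_0$ and $e_1$, the maps $T_0$ and $T_1$ thus have matrices $\left(\begin{smallmatrix}1&s_0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\s_1&1\end{smallmatrix}\right)$ with $s_0s_1\ne0$.
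Take powers whose off-diagonal entries have modulus at least $2$.
They generate a free group, by the ping-pong lemma applied to $\{|x_1|>|x_2|\}$ and $\{|x_1|<|x_2|\}$ in $\bbC^2$.
\end{proof}

\begin{theorem}\label{thm:rank}
Let $\cM=\cM_r$ with $1<r<\min\{n_1,n_2\}$, or let $\cM=\mathcal S_r^+$ with $1<r<n$.
Then none of $\exp$, $\log$ and $\dist$ has a closed form on $\cM$.
\end{theorem}
\begin{proof}
By \eqref{eq:geo}, the map $X\mapsto\diag(X,I_{r-2},0)$ sends geodesics of $\Sigma$ near $Y(\pi/4)$ to geodesics of $\cM$.
We identify $Y$ and its odd Jacobi fields with their images.
Let $(P_0,v_0)$ be the position and velocity of $Y$ at $t=1$, that is, at $\theta=\pi/4$.
Put
\[
E(P,v;\theta)=\exp_P\bigl((\tan\theta-1)v\bigr),\qquad\text{so that}\quad E(P_0,v_0;\theta)=Y(\theta).
\]

The curve $Y$ is holomorphic, single-valued and of rank $r$ on $\bbC\setminus\frac\pi2\bbZ$.
Its row and column spaces arise from real ones by complex orthogonal maps.
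So the bilinear extension of the metric is nondegenerate along $Y$, and the geodesic equation is holomorphic nearby.
By holomorphic dependence on initial data, $E$ continues along any given path in $\bbC\setminus\frac\pi2\bbZ$ for $(P,v)$ near $(P_0,v_0)$.
The derivative $D_vE(P_0,v_0;\theta)$ is invertible for small $\theta-\pi/4\neq0$.
Hence all of its branches are invertible outside a countable set $Z\supset\frac\pi2\bbZ$.

Choose a real $\theta_1\notin Z$ close to $\pi/4$.
By Lemma~\ref{lem:free}, there are loops $\gamma_1,\gamma_2$ at $\theta_1$ whose monodromies for \eqref{eq:jacobi} generate a free group of rank two.
We may take them to avoid $Z$.
Jacobi fields are derivatives of $E$ with respect to $(P,v)$, so
\begin{equation}\label{eq:moves}
E^w\ne E\qquad\text{for every }w\in F_2\setminus\{1\}.
\end{equation}

Suppose that $\exp$ has a closed form.
For a dense set of $(P,v)$ near $(P_0,v_0)$, the entries of $E(P,v;\cdot)$ then have programs of a fixed length $N$ at $\theta_1$.
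Lemma~\ref{lem:arnold} and continuity give $E^w=E$ for all $w\in D_N(F_2)$.
Since $D_N(F_2)\neq\{1\}$, this contradicts \eqref{eq:moves}.

Suppose that $\dist$ or $\log$ has a closed form.
Define $V(P,Q;\theta)$ by
\[
E(P,V;\theta)=Q\cdot Y(\theta),\qquad V(P_0,\mathrm{id};\theta)=v_0 .
\]
As the loops avoid $Z$, the implicit function theorem continues $V$ along every word $w$.
We have $L=(\tan\theta-1)V$ in Lemma~\ref{lem:log}, so $V^w=V$ for some $w\ne1$.
Because $Y$ is single-valued,
\[
E^w(P,V;\theta)=Q\cdot Y(\theta)=E(P,V;\theta).
\]
The pairs $(P,V(P,Q;\theta))$ fill a neighborhood of $(P_0,v_0)$, since $G$ acts transitively.
Thus $E^w=E$, again contradicting \eqref{eq:moves}.
\end{proof}

\subsection{The Stiefel manifold}
Here the geodesics are explicit, and the obstruction comes from inverting them.
We first isolate a family of geodesics that comes from a Berger sphere.
For $(\alpha,b)\in\bbR\times\bbC$, let $Z(\alpha,b)=\left(\begin{smallmatrix}i\alpha&-\bar b\\b&-i\alpha\end{smallmatrix}\right)$.
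Let $S^3\subset\bbC^2$ be the unit sphere and $e_1=(1,0)$.

\begin{lemma}\label{lem:berger}
Let $2\le r<n$ and $(r,\beta)\ne(n-1,\frac12)$.
There are a number $\kappa>-1$ with $\kappa\ne0$, a real polynomial map $\Pi\colon S^3\to\St(n,r)$, and an injective real linear map $\iota$ into the tangent space at $P_0=\Pi(e_1)$, such that
\[
\exp_{P_0}\iota(\alpha,b)=\Pi\bigl(e^{i\kappa\alpha}e^{Z(\alpha,b)}e_1\bigr).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:stexp}, we may keep $r-2$ columns fixed.
It is then enough to treat $\St(3,2)$ if $\beta\ne\frac12$, and $\St(4,2)$ if $\beta=\frac12$.

Let $\beta\ne\frac12$.
Identify $x\in S^3$ with the matrix in $\mathrm{SU}(2)$ whose first column is $x$.
Let $\Pi$ be the double cover $\mathrm{SU}(2)\to\mathrm{SO}(3)$, followed by deletion of the last column.
We normalize the cover so that $e^{Z(\alpha,0)}$ becomes the rotation by $2\alpha$ about the third axis.
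Take $A=\frac\alpha\beta\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and let $B$ correspond to $b$ under the differential of the cover.
Then \eqref{eq:stexp} is the image of $e^{Z(\alpha,b)}e^{Z(\kappa\alpha,0)}$ with $\kappa=\frac1{2\beta}-1$.

Let $\beta=\frac12$.
Identify $\bbR^4$ with $\bbC^2$ and let $\Pi(x)$ be the frame $(x,ix)$.
Let $A$ and $B$ be multiplication by $2i\alpha$ and by $b$.
The block matrix in \eqref{eq:stexp} is then $i\alpha I+Z(\alpha,b)$, which gives the claim with $\kappa=1$.
\end{proof}

\begin{lemma}\label{lem:lambert}
Let $K(s)=s+e^s$ and $N\ge1$.
There are loops $\gamma_1,\dots,\gamma_l$ and a word $w\in D_N(F_l)$ such that $w(\gamma_1,\dots,\gamma_l)$ has a lift under $K$ that avoids the critical points and is not closed.
\end{lemma}
\begin{proof}
The critical points $(2j+1)\pi i$ of $K$ are simple and have distinct values.
On the boundary of the square $|\mathrm{Re}\,s|,|\mathrm{Im}\,s|\le2\pi j$, the modulus $|K|$ tends to infinity uniformly as $j\to\infty$.
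So every component of the preimage of a disc is bounded.
By Hadamard's factorization theorem, $K$ has infinitely many zeros.
Join any desired number of them by a path, choose a disc $\Delta$ containing its image, and let $W$ be the component of $K^{-1}(\Delta)$ containing the path.
Then $K\colon W\to\Delta$ is proper, and its degree $d$ is as large as we wish.
Its monodromy group is transitive and generated by transpositions, so it is $S_d$.
Let the $\gamma_i$ generate it.
Since $D_N(S_d)=A_d$, some $w\in D_N(F_l)$ moves a sheet.
\end{proof}

\begin{theorem}\label{thm:stiefel}
Let $2\le r<n$, $\beta>0$ and $(r,\beta)\ne(n-1,\frac12)$.
Then neither $\log$ nor $\dist$ has a closed form on $\St(n,r)$.
\end{theorem}
\begin{proof}
Suppose that one of them does.
Fix $\rho<1$ close to $1$.
For real $\varphi$, define
\[
\psi=\arccos(\rho\cos\varphi),\qquad \alpha=\psi\,\frac{d\psi}{d\varphi}=\frac{\rho\,\psi\sin\varphi}{\sin\psi},\qquad
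b=e^{-i\kappa\alpha}\sqrt{1-\rho^2}\,\frac\psi{\sin\psi}.
\]
Then $\alpha^2+|b|^2=\psi^2$, and hence
\[
e^{Z(\alpha,b)}e_1=\Bigl(\cos\psi+i\alpha\frac{\sin\psi}{\psi},\ b\,\frac{\sin\psi}{\psi}\Bigr)=\bigl(\rho e^{i\varphi},\,e^{-i\kappa\alpha}\sqrt{1-\rho^2}\bigr).
\]
Put $\xi(\varphi)=\iota(\alpha,b)$, $Y(\theta)=\Pi(\rho e^{i\theta},\sqrt{1-\rho^2})$ and $\Theta(\varphi)=\varphi+\kappa\alpha$.
Lemma~\ref{lem:berger} gives
\begin{equation}\label{eq:inverse}
\exp_{P_0}\xi(\varphi)=Y(\Theta(\varphi)).
\end{equation}
At $\varphi=0$ we have $\Theta=0$ and $\Theta'=1+\kappa\psi\cot\psi>0$, and $\xi(0)$ is short.
Therefore $\log_{P_0}Y(\theta)=\xi(\Theta^{-1}(\theta))$ near $\theta_1=0$.
Let $N$ be as in Lemma~\ref{lem:log}.

The functions $\psi$, $\alpha$, $\mathrm{Re}\,b$ and $\mathrm{Im}\,b$ of the real variable $\varphi$ continue holomorphically along all paths that avoid the points with $\rho\cos\varphi=\pm1$.
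The identity \eqref{eq:inverse} persists, since \eqref{eq:stexp} is entire.
Continue these functions to the half-plane $\mathrm{Im}\,\varphi>\operatorname{arcosh}(1/\rho)$ and write $\tau=e^{2i\varphi}$.
Solving $\cos\psi=\rho\cos\varphi$ gives a convergent expansion
\[
\pm\psi=\varphi+c_0+i(1-\rho^{-2})\tau+\cO(\tau^2)
\]
with a constant $c_0$.
The sign does not affect $\alpha$, so
\[
\Theta(\varphi)=(1+\kappa)\varphi+\kappa c_0+2\kappa(\rho^{-2}-1)\,\varphi\tau+\cO\bigl(|\tau|+|\varphi||\tau|^2\bigr).
\]
Set
\[
C=\frac{1+\kappa}{4i\kappa(\rho^{-2}-1)},\qquad\varphi_j=\pi j+\frac1{2i}\log\frac C{\pi j}.
\]
Then $\mathrm{Im}\,\varphi_j\to\infty$ and $\varphi_je^{2i\varphi_j}\to C$.
Consequently, locally uniformly in $s\in\bbC$,
\[
\frac{2i}{1+\kappa}\Bigl(\Theta\bigl(\varphi_j+\tfrac s{2i}\bigr)-(1+\kappa)\varphi_j-\kappa c_0\Bigr)\longrightarrow s+e^s .
\]
A lift that avoids critical points is stable under such perturbations.
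By Lemma~\ref{lem:lambert}, for large $j$ there are loops in the $\theta$-plane and a word $w\in D_N(F_l)$ whose lift under $\Theta$ runs from some $\varphi_-$ to some $\varphi_+\ne\varphi_-$.
Join $0$ to $\varphi_-$ by a path that leads to the chosen branch of $\psi$, and let $\eta$ be its image under $\Theta$.

The points where $\Theta'$ vanishes or $D\exp_{P_0}(\xi(\varphi))$ is singular are isolated on the Riemann surface of $\psi$, because $\varphi=0$ is not one of them.
After a small deformation of $\eta$ and of the loops, the lifted path avoids these points.
By the inverse function theorem, the function $L$ of Lemma~\ref{lem:log} continues along $\eta w$, and at $(P_0,\mathrm{id})$ it equals $\xi$ along the lift.
That lemma gives $\xi(\varphi_-)=\xi(\varphi_+)$, and so $\alpha(\varphi_-)=\alpha(\varphi_+)$.
But also $\Theta(\varphi_-)=\Theta(\varphi_+)$, and $\varphi=\Theta-\kappa\alpha$.
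Hence $\varphi_-=\varphi_+$, a contradiction.
\end{proof}

\begin{remark}
No case excluded from Theorems~\ref{thm:rank} and~\ref{thm:stiefel} can be added.
Matrices of full rank form an open subset of a Euclidean space.
Matrices of rank one form cones that are locally cones over spheres or products of spheres, and have explicit geodesics and distances; cf.\ \cite{SVV}.
The manifold $\St(n,1)$ is a sphere.
The manifolds $\St(n,n)$, and $\St(n,n-1)$ with $\beta=\frac12$, are orthogonal groups with a bi-invariant metric.
\end{remark}

\section{The Proximal Gradient Method with Retractions}\label{sec:retr}

From now on, $\cM$ is any smooth Riemannian manifold, not necessarily complete, and $R$ is any retraction.
Near the diagonal and the zero section, respectively, we define
\[
c(q,z)=\tfrac12\|R_q^{-1}(z)\|^2,\qquad \ell_q(z)=-\grad_qc(q,z),\qquad\delta_p(v)=v-\ell_p(R_p(v)).
\]
We call $\delta$ the \emph{defect} of $R$.
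It vanishes for $R=\exp$.
The proximal subproblem of \cite[Section~5]{BJJP} has the objective
\[
H(q;z)=h(q)+\frac1\lambda\,c(q,z).
\]
Since $R^{-1}$ is only locally defined, we fix a small radius $\varrho>0$.
A point $q$ of the open ball $B(p,\varrho)$ is an \emph{admissible step} for $(p,z)$ if it is stationary for $H(\cdot;z)$ and $H(q;z)\le H(p;z)$.
Stationarity means
\begin{equation}\label{eq:stat}
\ell_q(z)\in\lambda\,\partial h(q).
\end{equation}
Algorithm~3 of \cite{BJJP}, which we call the \emph{uncorrected method}, takes as $p_{k+1}$ an admissible step for $p_k$ and $z_k=R_{p_k}(-\lambda\grad g(p_k))$.
By \eqref{eq:stat}, its fixed points are characterized by
\begin{equation}\label{eq:fixed}
-\frac1\lambda\,\delta_p\bigl(-\lambda\grad g(p)\bigr)\in\partial f(p).
\end{equation}
They are therefore the stationary points of $f$, for all $g$ and $h$, only if the defect vanishes.

\subsection{Only the exponential map has no defect}
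The inequality asked for in \cite[Section~5]{BJJP} is
\begin{equation}\label{eq:wanted}
\|R_q^{-1}(R_p(v))\|^2\ge\|\log_q(\exp_p(v))\|^2-C\dist^2(p,q).
\end{equation}

\begin{theorem}\label{thm:rigid}
The following are equivalent.
\begin{enumerate}
\item $R=\exp$ on a neighborhood of the zero section.
\item For every $(p,v)$ in a neighborhood of the zero section, \eqref{eq:wanted} holds for some $C$ and all $q$ near $p$.
\item $\delta=0$ on a neighborhood of the zero section.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2).
Both sides of \eqref{eq:wanted} equal $\|v\|^2$ at $q=p$.
Under (2), their gradients in $q$ therefore agree there.
This reads $\ell_p(R_p(v))=v$, which is (3).

Assume (3), fix $z$, and put $\phi=c(\cdot,z)$.
Near $z$ we have $-\grad\phi(q)=R_q^{-1}(z)$, so $\|\grad\phi\|^2=2\phi$.
Differentiation gives $\nabla_{\grad\phi}\grad\phi=\grad\phi$.
Let $q(s)$ be the flow line of $-\grad\phi$ starting at a point $q$ near $z$.
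Then $\phi(q(s))=e^{-2s}\phi(q)$, so $q(s)\to z$.
In the parameter $t=1-e^{-s}$, its velocity is $-e^s\grad\phi$, which is parallel along the curve.
So the curve is a geodesic with initial velocity $R_q^{-1}(z)$ that reaches $z$ at $t=1$.
Thus $\exp_q(R_q^{-1}(z))=z$.
The argument is locally uniform in $z$, which proves (1).
\end{proof}

\subsection{The size of the bias}

\begin{lemma}\label{lem:defect}
Write $R_p(v)=\exp_p(v+E_p(v)+\cO(\|v\|^{m+2}))$, where $m\ge1$ and $E_p$ is a homogeneous polynomial map of degree $m+1$.
Then, locally uniformly in $p$,
\[
\delta_p(v)=DE_p(v)^*v+\cO(\|v\|^{m+2}).
\]
The leading term vanishes for all $v$ only if $E_p=0$.
\end{lemma}
\begin{proof}
With $\xi=\log_qz$ we have $c(q,z)=\frac12\|\xi\|^2-\langle\xi,E_q(\xi)\rangle+\cO(\|\xi\|^{m+3})$, where the remainder is smooth in $(q,\xi)$.
The covariant derivative of $\xi$ in $q$ is $-\mathrm{id}+\cO(\|\xi\|^2)$.
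Hence
\[
\ell_q(z)=\xi-E_q(\xi)-DE_q(\xi)^*\xi+\cO(\|\xi\|^{m+2}).
\]
Inserting $q=p$ and $\xi=v+E_p(v)+\cO(\|v\|^{m+2})$ gives the expansion.
If $DE_p(v)^*v\equiv0$, then $\langle v,E_p(v)\rangle\equiv0$ by Euler's identity.
The gradient of this function is $E_p(v)+DE_p(v)^*v$, so $E_p=0$.
\end{proof}

In particular, every retraction satisfies
\begin{equation}\label{eq:diag}
\delta_p(0)=0,\qquad D\delta_p(0)=0,\qquad \Hess c(\cdot,z)(z)=\mathrm{id}.
\end{equation}

\begin{theorem}\label{thm:bias}
Let $R$ have order $m<\infty$.
There are smooth functions $g,h$, a nondegenerate minimizer $p^*$ of $f$, a neighborhood $U$ of $p^*$ and a constant $C>0$ with the following property.
For every sufficiently small $\lambda>0$, the uncorrected method converges from every point of $U$ to a point $p_\lambda$ with
\[
\|\grad f(p_\lambda)\|=C\lambda^m+\cO(\lambda^{m+1}).
\]
\end{theorem}
\begin{proof}
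By Lemma~\ref{lem:defect}, there are $p^*$ and $v$ with $C=\|DE_{p^*}(v)^*v\|>0$.
Choose a smooth $f$ that is minimized at $p^*$ and equals $\frac12\dist^2(\cdot,p^*)$ nearby.
Choose a smooth $g$ with $\grad g(p^*)=-v$, and put $h=f-g$.

For small $\varrho$ and $\lambda$, the function $H(\cdot;z)$ is strongly convex on $B(p,\varrho)$ by \eqref{eq:diag}.
The admissible step $T_\lambda(p)$ is then the unique solution $q$ of
\[
\lambda\grad h(q)=\ell_q\bigl(R_p(-\lambda\grad g(p))\bigr).
\]
By the implicit function theorem, it is smooth in $(\lambda,p)$ up to $\lambda=0$.
In normal coordinates at $p^*$ we get $T_\lambda(p)=p-\lambda\grad f(p)+\cO(\lambda^2)$ in the $C^1$ norm.
On a small closed ball $U$ about $p^*$, the map $T_\lambda$ is thus a contraction with factor $1-\lambda/2$, and it moves $p^*$ by $\cO(\lambda^2)$.
So it maps $U$ into itself, and the iterates converge to a fixed point $p_\lambda=p^*+\cO(\lambda)$.
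Now apply \eqref{eq:fixed} and Lemma~\ref{lem:defect}.
\end{proof}

\subsection{The corrected method}
By \eqref{eq:stat}, the right forward point $z$ solves $\ell_p(z)=-\lambda\grad g(p)$; cf.\ \cite{LA}.
For $z=R_p(v)$, this is the equation $v=-\lambda\grad g(p)+\delta_p(v)$.
We do not solve it, but evaluate the defect at the previous forward point.
This gives Algorithm~\ref{alg}.

\begin{algorithm}[htp]
\caption{Corrected Retraction-based Proximal Gradient Method}\label{alg}
\begin{algorithmic}[1]
\Require $\grad g$, $h$, a retraction $R$, a stepsize $\lambda$, a point $p_0\in\cM$, and $b_0=0$.
\For{$k=0,1,2,\dots$}
\State $v_k=-\lambda\grad g(p_k)+b_k$ and $z_k=R_{p_k}(v_k)$
\State Choose an admissible step $p_{k+1}$ for $(p_k,z_k)$
\State $b_{k+1}=R_{p_{k+1}}^{-1}(z_k)-\ell_{p_{k+1}}(z_k)$
\EndFor
\end{algorithmic}
\end{algorithm}

The subproblem is unchanged, and no vector transport is needed.
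The only additional work is one evaluation of $R^{-1}$ and of the gradient of $c$.
For $R=\exp$ we have $b_k=0$ and recover the method of \cite{BJJP}.
By \eqref{eq:stat}, the vector
\begin{equation}\label{eq:X}
X_{k+1}=\grad g(p_{k+1})+\frac1\lambda\,\ell_{p_{k+1}}(z_k)
\end{equation}
lies in $\partial f(p_{k+1})$ and provides a stopping criterion.

\section{Convergence}\label{sec:conv}

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item The function $g$ is $C^1$ with locally Lipschitz gradient, and $h$ is locally Lipschitz.
\item For some $a>f(p_0)$, the set $\cL=\{p\in\cM\mid f(p)\le a\}$ is compact.
\end{enumerate}
\end{assumption}

Let $f_{\mathrm{opt}}=\min f$.
By compactness and \eqref{eq:diag}, every sufficiently small $\varrho$ has the following properties.
The closed balls of radius $\varrho$ about points of $\cL$ are geodesically convex and lie in one compact set.
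For all $q,z$ in any one of these balls,
\begin{equation}\label{eq:hess}
\tfrac12\,\mathrm{id}\preceq\Hess c(\cdot,z)(q)\preceq2\,\mathrm{id},\qquad\|R_q^{-1}(z)\|\le3\varrho,
\end{equation}
and $\delta_q$ is $\frac1{30}$-Lipschitz on $\{\|v\|\le3\varrho\}$.
Fix such a $\varrho$.
On these balls, let $L_g$ be a Lipschitz constant of $\grad g$, and let $\Lambda$ be a Lipschitz constant of both $g$ and $h$.
Choose $\bar\lambda>0$ with
\[
\bar\lambda L_g\le\tfrac18,\qquad\bar\lambda\Lambda\le\tfrac{\varrho}{20},\qquad\bar\lambda\Lambda^2\le a-f(p_0),
\]
and such that $R_p(v)\in B(p,\varrho)$ for $p\in\cL$ and $\|v\|\le2\bar\lambda\Lambda$.
Throughout, $0<\lambda\le\bar\lambda$.

\subsection{Sufficient decrease}
For the corrected and for the uncorrected method, we set
\[
d_k=\dist(p_k,p_{k+1}),\qquad e_k=\ell_{p_k}(z_k)+\lambda\grad g(p_k)=b_k-\delta_{p_k}(v_k),
\]
with $b_k=0$ for the uncorrected method.
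We define $X_{k+1}$ by \eqref{eq:X} in both cases.

\begin{lemma}\label{lem:step}
Let $p_k\in\cL$ and $\|b_k\|\le\lambda\Lambda$.
Then an admissible step exists, and every admissible step satisfies
\begin{align}
f(p_{k+1})&\le f(p_k)+\frac1\lambda\Bigl(4\|e_k\|^2-\frac18d_k^2\Bigr),\label{eq:dec}\\
\lambda^2\|X_{k+1}\|^2&\le10\bigl(\|e_k\|^2+d_k^2\bigr).\label{eq:sub}
\end{align}
In Algorithm~\ref{alg}, moreover, $\|b_{k+1}\|\le\lambda\Lambda$ and $\|e_{k+1}\|\le\frac\lambda{30}\|X_{k+1}\|$.
\end{lemma}
\begin{proof}
We have $\|v_k\|\le2\lambda\Lambda$.
So $z_k\in B(p_k,\varrho)$ and $\|\ell_{p_k}(z_k)\|\le3\lambda\Lambda$.
For $q$ in the closed ball, \eqref{eq:hess} gives
\begin{equation}\label{eq:strong}
c(q,z_k)\ge c(p_k,z_k)-\langle\ell_{p_k}(z_k),\log_{p_k}q\rangle+\tfrac14\dist^2(p_k,q).
\end{equation}
On its boundary, this yields $H(q;z_k)-H(p_k;z_k)\ge\frac\varrho\lambda(\frac\varrho4-4\lambda\Lambda)>0$.
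A minimizer of $H(\cdot;z_k)$ over the closed ball is therefore interior, and so it is admissible.

For an admissible step, combine $H(p_{k+1};z_k)\le H(p_k;z_k)$ with \eqref{eq:strong} and with
\[
g(p_{k+1})\le g(p_k)+\langle\grad g(p_k),\log_{p_k}p_{k+1}\rangle+\frac{d_k^2}{16\lambda}.
\]
We obtain $\lambda(f(p_{k+1})-f(p_k))\le\|e_k\|d_k-\frac3{16}d_k^2$.
Since $\|e_k\|d_k\le4\|e_k\|^2+\frac1{16}d_k^2$, this proves \eqref{eq:dec}.

By \eqref{eq:hess}, the vector field $q\mapsto\ell_q(z_k)+\lambda\grad g(q)$ is $3$-Lipschitz on the ball.
Its values at $p_k$ and $p_{k+1}$ are $e_k$ and $\lambda X_{k+1}$.
Hence $\lambda\|X_{k+1}\|\le\|e_k\|+3d_k$, which implies \eqref{eq:sub}.

Finally, let $y=R_{p_{k+1}}^{-1}(z_k)$, so that $b_{k+1}=\delta_{p_{k+1}}(y)$.
By \eqref{eq:stat}, $\|y-b_{k+1}\|\le\lambda\Lambda$.
As $\|b_{k+1}\|\le\|y\|/30$, we get $\|b_{k+1}\|\le\lambda\Lambda/29$.
Furthermore,
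\[
e_{k+1}=\delta_{p_{k+1}}(y)-\delta_{p_{k+1}}(v_{k+1}),\qquad y-v_{k+1}=\lambda X_{k+1},
\]
and both $y$ and $v_{k+1}$ have norm at most $3\varrho$.
The last claim follows from the Lipschitz bound on the defect.
\end{proof}

\subsection{Convergence to stationary points}

\begin{theorem}\label{thm:conv}
Let Assumption~\ref{ass} hold, and let $\varrho$ and $\lambda\le\bar\lambda$ be as above.
Then Algorithm~\ref{alg} is well defined, its iterates stay in $\cL$, and the subgradients $X_k\in\partial f(p_k)$ satisfy
\[
\sum_{k=1}^\infty\|X_k\|^2\le\frac{160\,(a-f_{\mathrm{opt}})}{\lambda}.
\]
In particular, $\|X_k\|\le\varepsilon$ for some $k\le\lceil160(a-f_{\mathrm{opt}})/(\lambda\varepsilon^2)\rceil$.
The sequence $(p_k)$ has accumulation points, and each of them is stationary for $f$.
\end{theorem}
\begin{proof}
Let $V_k=f(p_k)+\frac5\lambda\|e_k\|^2$.
Since $\|e_0\|\le\lambda\Lambda/30$, we have $V_0\le f(p_0)+\lambda\Lambda^2\le a$.
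Suppose that $V_k\le a$ and $\|b_k\|\le\lambda\Lambda$.
Then Lemma~\ref{lem:step} applies.
It gives $\|b_{k+1}\|\le\lambda\Lambda$ and $5\|e_{k+1}\|^2\le\frac1{18}(\|e_k\|^2+d_k^2)$.
With \eqref{eq:dec} and \eqref{eq:sub},
\[
V_{k+1}-V_k\le-\frac1\lambda\Bigl(\frac18-\frac1{18}\Bigr)\bigl(\|e_k\|^2+d_k^2\bigr)\le-\frac{\lambda}{160}\|X_{k+1}\|^2 .
\]
This closes the induction, and $f(p_k)\le V_k\le a$ for all $k$.
Summation and $V_k\ge f_{\mathrm{opt}}$ give the bound.
The last statement follows from the compactness of $\cL$, from $X_k\to0$, and from the closed graph of $\partial f$.
\end{proof}

The same estimates show that the bias in Theorem~\ref{thm:bias} has the worst possible order.

\begin{corollary}\label{cor}
Let $\cM$ be compact, let $R$ have order $m$, and let Assumption~\ref{ass} hold with $\cL=\cM$.
There is a constant $C$ such that, for all $\lambda\le\bar\lambda$, the uncorrected method satisfies
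\[
\min_{1\le j\le k}\|X_j\|^2\le\frac{80\,(f(p_0)-f_{\mathrm{opt}})}{\lambda k}+C\lambda^{2m}.
\]
With a stepsize proportional to $\varepsilon^{1/m}$, it finds an $\varepsilon$-stationary point in $\cO(\varepsilon^{-2-1/m})$ steps.
\end{corollary}
\begin{proof}
By \eqref{eq:dec} and \eqref{eq:sub},
\[
\|X_{j+1}\|^2\le\frac{80}\lambda\bigl(f(p_j)-f(p_{j+1})\bigr)+\frac{330}{\lambda^2}\|e_j\|^2 .
\]
Lemma~\ref{lem:defect} gives $\|e_j\|=\cO(\lambda^{m+1})$.
Now average over $j$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The sphere}
For $R_p(v)=(p+v)/\|p+v\|$ we have $c=\frac12\tan^2\dist$, and hence $\delta_p(v)=-\|v\|^2v$.
By \eqref{eq:fixed}, the fixed points of the uncorrected method solve
\[
-\bigl(1+\lambda^2\|\grad g(p)\|^2\bigr)\grad g(p)\in\partial h(p).
\]
They are thus stationary for a problem with the wrong regularization weight.
The correction is $b_{k+1}=-\|y\|^2y$ with $y=R^{-1}_{p_{k+1}}(z_k)$.

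\subsection{The orthographic retraction}
Let $\cM$ be embedded in a Euclidean space, with tangent projections $\mathrm P_q$ and second fundamental form $\mathrm{II}$.
The orthographic retraction \cite{AM} has the inverse $y=R_q^{-1}(z)=\mathrm P_q(z-q)$.
Let $S=z-q-y$ be the normal part of $z-q$.
The derivative of $c(\cdot,z)$ in a direction $\xi$ is $\langle\mathrm{II}(y,\xi),S\rangle-\langle y,\xi\rangle$.
So the correction $b$ is given by $\langle b,\xi\rangle=\langle\mathrm{II}(y,\xi),S\rangle$.
At $q=X\in\cM_r$, with pseudoinverse $X^+$, the known Weingarten map \cite{AMT} gives
\[
b=Sy^\top(X^+)^\top+(X^+)^\top y^\top S .
\]
The correction is therefore explicit on the very manifold where Theorem~\ref{thm:rank} rules out explicit geodesics.

\subsection{Row-sparse low-rank matrix recovery}
Let $\cM=\cM_r$, let $g$ be a least-squares term, and let $h$ be a positive multiple of the sum of the Euclidean row norms.
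The experiment in \cite[Section~6.3]{BJJP}, which builds on \cite{EKPU}, takes an orthographic gradient step from $X$ to $Z$.
It then obtains the next iterate $Y$ by row-wise soft thresholding of $Z$.
Suppose that $f(X_0)$ is smaller than the minimum of $f$ over the matrices of rank less than $r$.
Since $f$ is coercive, Assumption~\ref{ass} then holds.
We claim that, for small constant $\lambda$, this iteration is an instance of Algorithm~\ref{alg}.

For $X\in\cL$, the matrices $X$, $Y$ and $Z$ are within $\cO(\lambda)$ of each other, so $Y$ has rank $r$.
As $Y$ arises by scaling the rows of $Z$, the two have the same row space, and $Z-Y$ is tangent at $Y$.
Thus $S=0$, the correction vanishes, and $\ell_Y(Z)=Z-Y$.
Since $Y$ is the Euclidean proximal point of $Z$, condition \eqref{eq:stat} holds and
\[
h(X)+\frac{\|X-Z\|^2}{2\lambda}\ge h(Y)+\frac{\|Y-Z\|^2+\|X-Y\|^2}{2\lambda}.
\]
Moreover, $c(Y,Z)=\frac12\|Y-Z\|^2$ and $c(X,Z)=\frac12\|X-Z\|^2-\frac12\|\mathrm P_X^\perp(Z-X)\|^2$, where
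\[
\mathrm P_X^\perp(Z-X)=(\mathrm P_X^\perp-\mathrm P_Y^\perp)(Z-Y)+\mathrm P_X^\perp(Y-X)=\cO(\lambda\|X-Y\|).
\]
Hence $H(Y;Z)\le H(X;Z)$ for small $\lambda$, and the step is admissible.
Theorem~\ref{thm:conv} therefore gives this iteration a convergence guarantee.
It also explains why the bias of Theorem~\ref{thm:bias} does not appear in that experiment.

\section{Conclusion \& Outlook}\label{sec:conclusion}

On fixed-rank and Stiefel manifolds, the ingredients of the intrinsic proximal gradient method admit no closed form outside the classical cases.
Substituting a retraction changes the fixed points unless the retraction is the exponential map.
A single correction term repairs this for every retraction, with a stepsize that does not depend on the accuracy.

Theorems~\ref{thm:rank} and~\ref{thm:stiefel} do not exclude formulas involving special functions outside Definition~\ref{def:closed}, nor do they limit the accuracy of numerical schemes.
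We have not treated tensor manifolds of fixed rank or the Fisher--Rao distance between multivariate normal distributions, where the same questions arise.
The bound $\bar\lambda$ on $\cM_r$ deteriorates near matrices of lower rank.
A version of Algorithm~\ref{alg} that copes with a drop in rank, and a numerical study of the correction, are left for future work.

\end{document}
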